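\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\un}{\underline}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\SD}{\mathbb{S}\mathcal{D}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\one}{1^{\otimes}}
\newcommand{\oLL}{\overline{LL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\defect}{df}

\title{A short passage from Soergel calculus to Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Williamson expressed certain entries of the intersection forms of
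Soergel bimodules as coefficients in the nil Hecke ring. We give a short
proof of their formula: evaluate a morphism on $1\otimes\dots\otimes 1$ and
replace each tensor sign by a Demazure operator.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about modular representations of reductive groups come down to
decomposing Bott--Samelson objects in the Hecke category. The multiplicities
that occur are the graded ranks of certain pairings, called intersection
forms. By the work of Libedinsky \cite{Li}, Elias--Khovanov \cite{EK}, Elias
\cite{El} and Elias--Williamson \cite{EW2}, each entry of such a form is the
value of a planar diagram made of two light leaves. Extracting this value from
the diagrammatic relations is usually hard.

He and Williamson \cite[Theorem 5.1]{HW} found that, for light leaves with no
step of type $D1$, the value is a single coefficient of an explicit product in
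the nil Hecke ring. Their formula underlies Williamson's counterexamples to
the expected bounds in Lusztig's conjecture \cite{W1}. Most of its proof is
spent on showing that certain ``gobbling morphisms'' are canonical and absorb
dots. This takes several diagrammatic inductions, first in rank two and then
in general, which use two-color associativity and the Jones--Wenzl and
Zamolodchikov relations. Williamson later gave a geometric proof of his
theorem on torsion that avoids the formula \cite{W2}. We know of no other
proof of the formula itself.

In this paper we prove the formula, for all the realizations allowed in
\cite{HW}, without comparing any diagrams (see Theorem \ref{thm:main}). We map
each Bott--Samelson bimodule to the nil Hecke ring by
\[
\Phi(g_0\otimes g_1\otimes\dots\otimes g_m)=g_0D_{s_1}g_1\cdots D_{s_m}g_m .
\]
The diagram to be evaluated has three layers. The bottom layer fixes
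$1\otimes\dots\otimes1$. The top layer does not change the value of $\Phi$.
The middle layer is a row of dots, and it produces the product of He and
Williamson factor by factor. The only point that needs an argument is the
invariance of $\Phi$ under the $2m_{st}$-valent vertex, and this follows from
a degree count. The properties of gobbling morphisms then become consequences
of the method (see Proposition \ref{prop:gobble}).

We use no lemma of \cite{HW}. We do use the basic properties of the nil Hecke
ring and of light leaves, which are needed to state the formula. We also use
the existence of the standard functor from diagrams to bimodules over $\RM$,
which the argument of \cite{HW} does not invoke. We need neither the fact that
this functor is an equivalence nor a formula for the $2m_{st}$-valent vertex.

The ingredients have precedents. The map $\Phi$ is an algebraic form of the
push-forward from a Bott--Samelson variety to the flag variety, whose
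equivariant homology is described by the nil Hecke ring (Kostant--Kumar
\cite{KK}, Arabia \cite{Ar}). The functional $\Tr$ in Lemma \ref{lem:braid} is
the left-handed version of the trace in \cite[\S3]{EW1}. Patimo \cite{Pa}
evaluates light leaves on $1\otimes\dots\otimes 1$ to relate Soergel bimodules
to the dual nil Hecke ring. Lemma \ref{lem:braid} is closely related to the
localization formulas for the $2m_{st}$-valent vertex in \cite{EW3,Ab}.

\section{Background}

\subsection{}\label{sub:expr}
Let $(W,S)$ be a Coxeter system with $S$ finite. Write $\ell$ for the length,
$\le$ for the Bruhat order and $m_{st}$ for the order of $st$. An
\emph{expression} is a sequence $\un w=(s_1,\dots,s_m)$ in $S$. A
\emph{subexpression} is a sequence $\un e\in\{0,1\}^m$. Put
$w_i=s_1^{e_1}\cdots s_i^{e_i}$, and call $w_m$ the \emph{endpoint} of
$\un e$. Position $i$ is \emph{decorated} by $U$ if $w_{i-1}s_i>w_{i-1}$ and
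by $D$ otherwise. Together with $e_i$, this gives each position one of the
types $U0$, $U1$, $D0$, $D1$. The \emph{defect} is
$\defect(\un e)=\#U0-\#D0$.

\subsection{}\label{sub:real}
Let $\hg$ be a realization of $W$ over a commutative ring $\Bbbk$, with roots
$\alpha_s\in\hg^*$ and coroots $\alpha_s^\vee\in\hg$. As in \cite[\S2.5]{HW},
it is of one of two kinds:
\begin{enumerate}
\item the geometric representation over $\Bbbk=\RM$;
\item the extension to $\Bbbk$ of a realization over $\ZM$ with a generalized
Cartan matrix, of which $W$ is the Weyl group \cite[Chapter 3]{Ka}.
\end{enumerate}
We also assume \emph{Demazure surjectivity}: each $\alpha_s\colon\hg\to\Bbbk$
and each $\alpha_s^\vee\colon\hg^*\to\Bbbk$ is onto. Let $R=S(\hg^*)$, with
$\hg^*$ in degree $2$, and let $\partial_s(g)=(g-sg)/\alpha_s$.

Suppose that $\Bbbk=\RM$, $s\neq t$ and $m_{st}<\infty$. In both cases
$\langle\alpha_s,\alpha_t^\vee\rangle\langle\alpha_t,\alpha_s^\vee\rangle
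=4\cos^2(\pi/m_{st})$, so $st$ acts with order $m_{st}$ on the plane spanned
by $\alpha_s$ and $\alpha_t$. Hence the dihedral group $\langle s,t\rangle$
acts faithfully on $R$. We do not assume that $W$ does.

\subsection{}\label{sub:nh}
Let $Q$ be the total ring of fractions of $R$. Let $Q_W=\bigoplus_{y\in W}Q\delta_y$,
with product $(g\delta_y)(h\delta_z)=g\,y(h)\delta_{yz}$. The \emph{nil Hecke
ring} $NH$ is the subring generated by $R$ and the elements
$D_s=\alpha_s^{-1}(1-\delta_s)$. One has \cite[\S4]{KK}
\begin{equation}\label{eq:nh}
D_s^2=0,\qquad
\underbrace{D_sD_t\cdots}_{m_{st}}=\underbrace{D_tD_s\cdots}_{m_{st}},\qquad
D_sg=s(g)D_s+\partial_s(g)\quad(g\in R).
\end{equation}
So $D_{s_1}\cdots D_{s_m}$ is zero if $(s_1,\dots,s_m)$ is not reduced, and
otherwise is an element $D_y$ depending only on $y=s_1\cdots s_m$. The $D_y$
form a basis of $NH$ as a left $R$-module. The ring $Q_W$ acts on $Q$ by
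$(g\delta_y)\cdot h=g\,y(h)$, and $D_s$ acts as $\partial_s$.

\subsection{}
Let $\SD$ be the diagrammatic category of \cite{EW2}. It is monoidal, and its
objects are the expressions. Its morphisms are generated by polynomials and by
the following:
\[
\begin{array}{llr}
\text{name}&\text{source and target}&\text{degree}\\ \hline
\text{end dot }\mu_s&(s)\to\varnothing&1\\
\text{start dot }\eta_s&\varnothing\to(s)&1\\
\text{merge}&(s,s)\to(s)&-1\\
\text{split}&(s)\to(s,s)&-1\\
\text{braid vertex }\beta_{st}&(s,t,\dots)\to(t,s,\dots)&0
\end{array}
\]
The braid vertex, or $2m_{st}$-valent vertex, exists when $s\ne t$ and
$m_{st}<\infty$. Its source and target have length $m_{st}$. We will not need
to write down the relations.\footnote{In type $H_3$ the Zamolodchikov relation
is the one that holds between bimodules. It was recently made explicit in
\cite{Ne,Sa}.}

The ring $R$ acts on morphisms by placing polynomials on the left. The
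vertical flip $\phi\mapsto\overline\phi$ reverses composition. It exchanges
$\mu_s$ with $\eta_s$, merges with splits, and $\beta_{st}$ with $\beta_{ts}$.
In a \emph{composite} of generators, each factor may be tensored with
identities on both sides. A \emph{rex move} is a composite of braid vertices
between reduced expressions.

\subsection{}\label{sub:ll}
A \emph{light leaf} $LL_{\un e}$ is a morphism of degree $\defect(\un e)$ from
$\un w$ to a reduced expression for the endpoint of $\un e$
\cite[\S6.1]{EW2}. It is built from left to right. At step $i$ one places a
strand $s_i$ to the right of a reduced expression for $w_{i-1}$, and then:
\begin{itemize}
\item for $U1$, does nothing;
\item for $U0$, applies an end dot to the new strand;
\item for $D0$, applies a rex move to make the old expression end in $s_i$,
and merges the last two strands;
\item for $D1$, does the same as for $D0$, and applies an end dot to the
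merged strand.
\end{itemize}
Any step may be followed by a rex move. We allow arbitrary choices throughout.

The dot at a $U0$ sits on a strand that has not been touched before, so it
slides to the bottom. Thus
\begin{equation}\label{eq:factor}
LL_{\un e}=G_{\un e}\circ E_{\un e},
\end{equation}
where $E_{\un e}$ is the tensor product of end dots at the positions $U0$ and
identities elsewhere. If $\un e$ has no $D1$, then $G_{\un e}$ is a composite
of merges and braid vertices. This factorization is also the starting point
of \cite[\S5.2]{HW}.

\subsection{}\label{sub:form}
Choose light leaves so that those with the same endpoint have the same target.
The \emph{double leaves theorem} \cite[Theorem 1.1]{EW2} says that the
morphisms $\oLL_{\un e}\circ LL_{\un e'}$ form a basis of the left $R$-module
$\Hom(\un w',\un w)$. Here $\un e$ and $\un e'$ run over subexpressions of
$\un w$ and $\un w'$ with equal endpoints.

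For $x\in W$, let $\SD^{\nless x}$ be the quotient of $\SD$ by the morphisms
that factor through reduced expressions of elements $y<x$. In this quotient,
rex moves canonically identify all reduced expressions for $x$ with one object
$x$. Its endomorphism ring is $R$, and the light leaves with endpoint $x$ form
a basis of $\Hom^{\nless x}(\un w,x)$ \cite[\S6.5]{EW2}. So a morphism $\phi$
between two reduced expressions for $x$ has a class $[\phi]\in R$, and rex
moves have class $1$. For subexpressions $\un e^1,\un e^2$ of $\un w$ with
endpoint $x$, the \emph{intersection form} is
\[
\langle LL_{\un e^1},LL_{\un e^2}\rangle=[\,LL_{\un e^1}\circ\oLL_{\un e^2}\,].
\]

\subsection{}\label{sub:change}
We explain why it is enough to calculate over $\RM$. In case (2) of
\S\ref{sub:real}, put $A=\ZM[1/2]$ if $2$ is invertible in $\Bbbk$, and
$A=\ZM$ otherwise. Over $\ZM$ the image of $\alpha_s$ or $\alpha_s^\vee$ is
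$\ZM$ or $2\ZM$, and $2\ZM$ can occur only if $2$ is invertible in $\Bbbk$.
So the realization over $A$ is Demazure surjective.

The relations of $\SD$ and the relations \eqref{eq:nh} are compatible with
extension of scalars. Hence so are the class $[\phi]$ of a diagram defined
over $A$, and the coefficient of $D_x$ in a product of roots and elements
$D_s$. An equality between such quantities over $\RM$ therefore holds over
$A\subset\RM$, and then over $\Bbbk$.

\subsection{}\label{sub:functor}
Let $\Bbbk=\RM$. For $\un w=(s_1,\dots,s_m)$ consider the Bott--Samelson
bimodule
\[
B_{\un w}=R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\dots\otimes_{R^{s_m}}R,
\]
graded so that $\one=1\otimes\dots\otimes1$ has degree $-m$. There is a
monoidal functor $\FC$ from $\SD$ to graded $R$-bimodules with
$\FC(\un w)=B_{\un w}$. It sends polynomials to multiplication maps, and
\begin{align*}
\mu_s&\colon g\otimes h\mapsto gh,&
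\eta_s&\colon 1\mapsto\tfrac12(\alpha_s\otimes1+1\otimes\alpha_s),\\
\text{merge}&\colon g\otimes k\otimes h\mapsto g\,\partial_s(k)\otimes h,&
\text{split}&\colon g\otimes h\mapsto g\otimes1\otimes h.
\end{align*}
It sends $\beta_{st}$ to a bimodule map of degree $0$ that takes $\one$ to
$\one$. See \cite[\S5.3]{EW2}, and \cite[\S5]{EW3} and \cite[\S1.2]{Ab} for
the hypotheses. They hold here, since our real realizations are balanced and
faithful on finite dihedral parabolic subgroups. We omit $\FC$ from the
notation.

\section{Symbols}

Throughout this section $\Bbbk=\RM$.

\subsection{}
By \eqref{eq:nh}, $D_s$ commutes with $R^s$. So the following makes sense.

\begin{defi}
The \emph{symbol} is the map of $R$-bimodules
\[
\Phi\colon B_{\un w}\to NH,\qquad
g_0\otimes g_1\otimes\dots\otimes g_m\mapsto g_0D_{s_1}g_1\cdots D_{s_m}g_m .
\]
\end{defi}

It is multiplicative: on $B_{\un v}\otimes_RB_{\un w}=B_{\un v\,\un w}$ we have
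\begin{equation}\label{eq:mult}
\Phi(b\otimes b')=\Phi(b)\Phi(b').
\end{equation}
Our first goal is the following.

\begin{prop}\label{prop:inv}
If $H$ is a composite of start dots, merges and braid vertices, then
$\Phi\circ H=\Phi$.
\end{prop}

We begin with the braid vertex.

\begin{lem}\label{lem:braid}
We have $\Phi\circ\beta_{st}=\Phi$.
\end{lem}

\begin{proof}
Write $\beta=\beta_{st}\colon B_{\un u}\to B_{\un v}$ and $n=m_{st}$. On both
bimodules define $\Tr(b)=\Phi(b)\cdot1\in R$, that is,
\[
\Tr(g_0\otimes\dots\otimes g_n)
=g_0\,\partial_{u_1}\bigl(g_1\,\partial_{u_2}(\cdots\partial_{u_n}(g_n)\cdots)\bigr)
\quad\text{on }B_{\un u}.
\]
Then $\Tr$ and $\Tr\circ\beta$ are left $R$-linear maps $B_{\un u}\to R$ of
degree $-n$. Since $R=R^r\oplus R^r\alpha_r$ for $r\in S$, the left
$R$-module $B_{\un u}$ is spanned by the elements
\[
1\otimes\alpha_{u_1}^{i_1}\otimes\dots\otimes\alpha_{u_n}^{i_n},
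\qquad i_1,\dots,i_n\in\{0,1\}.
\]
Those with some $i_j=0$ have degree less than $n$, so both maps kill them. The
remaining one has degree $n$, so both maps send it to a real number. For $\Tr$
this number is $2^n\ne0$. Hence $\Tr\circ\beta=c\Tr$ for some $c\in\RM$.

Since $\beta$ is also right $R$-linear, for $b\in B_{\un u}$ and $g\in R$ we get
\[
\Phi(\beta(b))\cdot g=\Tr(\beta(bg))=c\Tr(bg)=c\,\Phi(b)\cdot g .
\]
Both $\Phi(\beta(b))$ and $\Phi(b)$ lie in
$\bigoplus_{y\in\langle s,t\rangle}Q\delta_y$. The elements of
$\langle s,t\rangle$ are distinct automorphisms of $R$ by \S\ref{sub:real}, so
they are linearly independent over $Q$ by Dedekind's lemma. Therefore
$\Phi\circ\beta=c\,\Phi$. At $b=\one$ this reads
$D_tD_s\cdots=c\,D_sD_t\cdots$, and the braid relation gives $c=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
By \eqref{eq:mult} it is enough to treat a single generator. Lemma
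\ref{lem:braid} covers braid vertices. For start dots and merges we need
\[
\tfrac12(\alpha_sD_s+D_s\alpha_s)=1
\qquad\text{and}\qquad
D_skD_s=\partial_s(k)D_s\quad(k\in R).
\]
Both are immediate from \eqref{eq:nh}.
\end{proof}

\subsection{}
Next we show that the symbol detects classes in $\SD^{\nless x}$.

\begin{prop}\label{prop:class}
Let $\phi\colon\un x'\to\un x$ be a morphism between reduced expressions for
$x$. Then $[\phi]$ is the coefficient of $D_x$ in $\Phi(\phi(\one))$.
\end{prop}

\begin{proof}
Both quantities are left $R$-linear in $\phi$. So we may assume that $\phi$ is
a double leaf $\oLL_{\un e}\circ LL_{\un e'}$, where $\un e$ and $\un e'$ have
a common endpoint $y\le x$.

If $y=x$, then $\phi$ is a rex move. Hence $[\phi]=1$ and
$\Phi(\phi(\one))=\Phi(\one)=D_x$.

If $y<x$, then $[\phi]=0$ and $\un e$ contains a $0$. The first $0$ is a $U0$,
because $\un x$ is reduced. By \eqref{eq:factor}, $\phi$ factors through
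$\overline E_{\un e}\colon\un z\to\un x$, which is a composite of start dots
with $\un z$ shorter than $\un x$. Proposition \ref{prop:inv} gives
$\Phi(\phi(\one))\in\Phi(B_{\un z})$. Moving polynomials to the left with
\eqref{eq:nh}, we see that $\Phi(B_{\un z})$ lies in the left $R$-span of the
$D_u$ with $\ell(u)<\ell(x)$. So the coefficient of $D_x$ is $0$.
\end{proof}

\section{Light leaves without $D1$}

Now let $\hg$ be any realization as in \S\ref{sub:real}. Let $\un e^1$ and
$\un e^2$ be subexpressions of $\un w=(s_1,\dots,s_m)$ with the same endpoint
$x$. Following \cite{HW}, put $f(\un e^1,\un e^2)=f_1\cdots f_m\in NH$, where
\[
f_i=\begin{cases}
\alpha_{s_i}&\text{if position $i$ has type $U0$ in both subexpressions,}\\
1&\text{if it has type $U0$ in just one of them,}\\
D_{s_i}&\text{if it has type $U0$ in neither.}
\end{cases}
\]
Let $d(\un e^1,\un e^2)\in R$ be the coefficient of $D_x$ in
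$f(\un e^1,\un e^2)$.

\begin{thm}[He--Williamson]\label{thm:main}
Suppose that neither $\un e^1$ nor $\un e^2$ has a $D1$. Then, for all choices
of the two light leaves,
\[
\langle LL_{\un e^1},LL_{\un e^2}\rangle=d(\un e^1,\un e^2).
\]
\end{thm}

\begin{proof}
By \S\ref{sub:change} we may take $\Bbbk=\RM$. By \eqref{eq:factor},
\[
LL_{\un e^1}\circ\oLL_{\un e^2}=G_{\un e^1}\circ K\circ\overline G_{\un e^2},
\qquad K=E_{\un e^1}\circ\overline E_{\un e^2}.
\]
The bottom layer $\overline G_{\un e^2}$ is a composite of splits and braid
vertices, so it takes $\one$ to $\one$. The top layer $G_{\un e^1}$ is a
composite of merges and braid vertices, so it preserves $\Phi$ by Proposition
\ref{prop:inv}. The middle layer is a tensor product
$K_1\otimes\dots\otimes K_m$, whose factors are as follows (with $s=s_i$):
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
\text{position $i$ is $U0$ in}&K_i&K_i(\one)&\Phi(K_i(\one))\\ \hline
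\text{both}&\mu_s\circ\eta_s&\alpha_s&\alpha_s\\
\un e^1\text{ only}&\mu_s&1&1\\
\un e^2\text{ only}&\eta_s&\frac12(\alpha_s\otimes1+1\otimes\alpha_s)&1\\
\text{neither}&\id_{(s)}&1\otimes1&D_s
\end{array}
\]
The last column is $f_i$. By \eqref{eq:mult} we conclude that
\begin{equation}\label{eq:exact}
\Phi\bigl((LL_{\un e^1}\circ\oLL_{\un e^2})(\one)\bigr)
=\Phi(K(\one))=f(\un e^1,\un e^2).
\end{equation}
Take the coefficient of $D_x$ and apply Proposition \ref{prop:class}.
\end{proof}

\begin{remark}
Equation \eqref{eq:exact} holds before passing to $\SD^{\nless x}$. It gives a
meaning to the whole of $f(\un e^1,\un e^2)$, and not only to its top
coefficient.
\end{remark}

\section{Gobbling morphisms revisited}

Theorem \ref{thm:main} did not require gobbling morphisms to be canonical. We
now recover this fact, together with the rule for composing them with dots
\cite[Propositions 3.1 and 4.1]{HW}.

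An expression $\un w=(s_1,\dots,s_m)$ has exactly one subexpression $\un g$ in
which every position has type $U1$ or $D0$. Its endpoint is the Demazure
product $\un w_*$. The realization is again any of those in \S\ref{sub:real}.

\begin{prop}\label{prop:gobble}
Let $\un x$ be a reduced expression for $x$, and let $H\colon\un w\to\un x$ be
a composite of start dots, merges and braid vertices. In $\SD^{\nless x}$ we
have $H=LL_{\un g}$ if $x=\un w_*$, and $H=0$ otherwise.
\end{prop}

\begin{proof}
Each of the three generators changes the length of an expression by its
degree, so $\deg H=\ell(x)-m$. A subexpression $\un e$ with endpoint $x$ has
$\ell(x)=\#U1-\#D1$, and hence
\[
\defect(\un e)=\ell(x)-m+2(\#U0+\#D1).
\]
Expand $H$ in the light leaves basis of $\Hom^{\nless x}(\un w,x)$. By this
equality, only $\un e=\un g$ can contribute. So $H=0$ unless $x=\un w_*$, and
in that case $H=c\,LL_{\un g}$ with $c\in\Bbbk$.

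Suppose that $x=\un w_*$. The positions $U1$ of $\un g$ spell a reduced
expression $\un x'$ for $x$. Let $\iota\colon\un x'\to\un w$ insert start dots
at the other positions. Over $\RM$, Proposition \ref{prop:inv} gives
$\Phi((H\circ\iota)(\one))=D_x$, so $[H\circ\iota]=1$ by Proposition
\ref{prop:class}. By \S\ref{sub:change} this holds over $\Bbbk$ as well. The
same argument gives $[LL_{\un g}\circ\iota]=1$. Hence $c=1$.
\end{proof}

\section{Examples}

\subsection{}
We check Lemma \ref{lem:braid} in type $A_2$. Take $R=\RM[x_1,x_2,x_3]$ and
$\alpha_i=x_i-x_{i+1}$, and let $w_0$ be the longest element. The braid vertex
$B_{(s_1,s_2,s_1)}\to B_{(s_2,s_1,s_2)}$ is determined by $\one\mapsto\one$ and
\[
1\otimes x_1\otimes1\otimes1\ \mapsto\
(x_1+x_2)\otimes1\otimes1\otimes1-1\otimes1\otimes1\otimes x_3
\]
(see \cite{EK}). The symbol of the left side is
$D_1x_1D_2D_1=x_2D_{w_0}+D_2D_1$. Since $D_2D_1D_2x_3=x_1D_{w_0}-D_2D_1$, the
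right side has the same symbol.

\subsection{}
Let $\un w=(s,t,s)$ and $\un e=(U1,U0,D0)$, so that $x=s$. The three layers of
$LL_{\un e}\circ\oLL_{\un e}$ act by
\[
1\otimes1\ \mapsto\ 1\otimes1\otimes1\ \mapsto\ 1\otimes\alpha_t\otimes1\
\mapsto\ \partial_s(\alpha_t)\otimes1 .
\]
The last two terms both have symbol
$D_s\alpha_tD_s=\langle\alpha_t,\alpha_s^\vee\rangle D_s$. We obtain the entry
$\langle\alpha_t,\alpha_s^\vee\rangle$, which is calculated with diagrams in
\cite[\S2.10]{HW}.

\subsection{}
End dots do not preserve symbols, and this is why $D1$ has to be excluded. Let
$\un w=(s,s)$, $\un e^1=(U1,D1)$ and $\un e^2=(U0,U0)$. Then
$LL_{\un e^1}\circ\oLL_{\un e^2}=\mu_s\circ\eta_s=\alpha_s$, whereas
$d(\un e^1,\un e^2)=1$.

\end{document}
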